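\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Csum}{C_{\mathrm{sum}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title{Capacity Scaling of Distributed Reception\\ with Local Channel Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An uplink in which $K$ users reach a central processor through $n$ relays is studied under Rayleigh block fading with blocks of $T$ symbols. Each relay has a fronthaul link of $C$ nats per symbol and knows only its own incoming channels. Whatever the processor learns about the fading must therefore cross the fronthaul. The standard upper bounds for this setup hand the channel state information (CSI) to the processor for free, and they leave open whether the sum capacity can grow linearly with the size of the network. It is shown here that it cannot. For fronthaul rate and transmit power at least one, the sum capacity equals $\min\{K,n,\sqrt{nCT}\}$ up to a polylogarithmic factor, uniformly in all parameters. The converse holds for arbitrary codebooks, for arbitrary relay mappings over any number of blocks, and even when the users cooperate. Its key idea is that any channel vector which a relay can single out with a short description can be \emph{synthesized} by opportunistic selection from a small pool of independent antennas. A single array of about $\sqrt{nCT}$ antennas can then stand in for all the relays at once. One-bit quantization of the signals and of the CSI attains the same scaling, so decoding or computing at the relays gains at most a polylogarithmic factor.
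\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{loud} radio access and cell-free architectures replace a large base station by many simple relays, connected to a central processor (CP) through rate-limited fronthaul links \cite{Ngo,BS}. Their appeal rests on the expectation that $n$ scattered antennas can serve about as many users as $n$ colocated ones. It is thus important to know under which conditions this expectation is justified.

The information-theoretic study of such receivers goes back to Sanderovich \emph{et al.} \cite{SSSK,SSS}. When the CP knows the channel matrix, quantization at the relays approaches the cut-set bound within a gap that does not depend on the channel \cite{ADT,ZY}. Estella Aguerri \emph{et al.} \cite{EZCS} obtained exact results for \emph{oblivious} relays, which do not know the codebooks. With such an informed CP, $n$ relays with fixed fronthaul rates support a sum rate linear in $n$.

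The channel matrix, however, originates at the relays. With $n$ users it has $n^2$ entries per fading block, whereas the fronthaul carries only on the order of $nT$ bits in that time. Kang \emph{et al.} \cite{KSKS} accordingly designed schemes that compress signals and channel state information (CSI) jointly. Caire \emph{et al.} \cite{CSTVY} and Xu \emph{et al.} \cite{XYCS,XWCS} posed the capacity problem with CSI at the relays only, for one or two oblivious relays. They gave several achievable rates and an \emph{informed-receiver} upper bound, which reveals the CSI to the CP. For wireless second hops, Dana and Hassibi \cite{DH} and Morgenshtern and B\"olcskei \cite{MB} showed that matched filtering with local CSI lets $n$ relays carry on the order of $\sqrt n$ streams.

A polynomial gap separates these two pictures. For fixed $T$, forwarding the CSI and matched filtering both yield order $\sqrt n$, while the cut-set and informed-receiver bounds are of order $n$. The gap is not easily dismissed. A relay that knows the codebooks may decode part of the traffic, compute functions of codewords \cite{NG}, or save its budget for rare favorable blocks. This paper closes the gap, up to logarithms, by a converse that covers all such strategies.

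\subsection{Main Contributions and Related Work}

The results are the following.
\begin{itemize}
\item A comparison theorem between a relay and a colocated array is proven.
\begin{itemize}
\item[---] Once the outputs of $m\ge T$ independent antennas are given, a relay message of rate $C$ adds only about $(T/m)\,C$ nats per symbol of information about the transmitted signals.
\item[---] This holds for every joint input distribution, so no assumption on the codebooks is needed.
\end{itemize}
\item The sum capacity with $K$ users is shown to be $\min\{K,n,\sqrt{nCT}\}$, within a factor of order $\log^{5/2}(3nKP)$. Here $P\ge1$ is the power per user and $C\ge 1$. The exact power of the logarithm is not determined.
\item It follows that the informed-receiver bound is loose by a factor $n^{1/2-o(1)}$ when $K=n$ and $P,C,T$ are fixed. To our knowledge, no sublinear upper bound was previously available in this regime.
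\end{itemize}

The main tool is a form of selection diversity. Choosing the best of several independently faded links is a familiar way to increase throughput \cite{KH,VTL}; here it serves the converse. A genie with a pool of random antennas imitates a relay by favoring, at each of many small steps, the antennas that bring its combined channel closer to what the relay has described. A one-shot choice would need a pool exponential in the length of the description \cite{CD}. The stepwise choice needs a nearly linear one. Splitting a Gaussian vector into small increments for this purpose is known from relative entropy coding \cite{FHH}, and is a discrete form of the F\"ollmer process \cite{Lehec}. Our estimator is a relative of the unbiased particle estimators in \cite{DM}. What must be added is that the imitation is accurate for each transmitted signal, although the genie does not know that signal.

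Bounds that improve on the cut-set bound are known for the three-node relay channel \cite{WBO,LO,EGN}. Our use of a genie follows the auxiliary-receiver approach of Gohari and Nair \cite{GN}, and the reduction to one block uses the sum identity of Csisz\'ar and K\"orner \cite{CK}. The principle that a short message retains a small share of a high-dimensional observation is also central in distributed estimation \cite{BGMNW,BHO}. There, the author of the lower bound is free to choose the prior. In a capacity problem the prior is the codebook, and it is chosen by the system designer.

\subsection{Organization of the Paper}

Section~\ref{sec:model} defines the model. Section~\ref{sec:ach} analyzes a one-bit scheme. Section~\ref{sec:conv} develops the converse and the scaling law. Sequential relaying and unequal path losses are treated in Section~\ref{sec:other}, and Section~\ref{sec:concl} concludes. The two technical proofs are given in the appendices.

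\emph{Notation}: Logarithms are natural and rates are in nats. The symbol $\|\cdot\|$ denotes the Euclidean or Frobenius norm, $\one(\cdot)$ is the indicator function, and $x^+=\max\{x,0\}$. The density of $\CN(0,I_K)$ is $\gamma$, and that of $\CN(0,tI_T)$ is $\varphi_t$. The symbols $c,c_0,c_1,c_2$ denote positive absolute constants; the value of $c$ may change from line to line.

\section{System Model}
\label{sec:model}

There are $K$ users, $n$ relays and one CP. Users and relays have one antenna each. Transmission lasts for $N$ blocks of $T$ symbols. In block $b$, the signals of the users form the columns of $X_b\in\CC^{T\times K}$, and relay $i$ receives
\begin{equation}
y_{i,b}=X_bh_{i,b}+z_{i,b}. \label{eq:channel}
\end{equation}
The vectors $h_{i,b}\sim\CN(0,I_K)$ and $z_{i,b}\sim\CN(0,I_T)$ are independent of each other, across $i$ and $b$, and of the transmitted signals.

The users have independent uniform messages, and neither CSI nor feedback. Each has an expected energy budget of $NTP$. Relay $i$ knows its own channel perfectly, so its observation in block $b$ is
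\[
V_{i,b}=(h_{i,b},y_{i,b}).
\]
It applies an arbitrary, possibly randomized, mapping to $V_i^N=(V_{i,1},\dots,V_{i,N})$, and sends the CP an index $M_i$ taking at most $e^{NTC}$ values. The CP decodes all messages from $M_1,\dots,M_n$. Every node knows every codebook. The sum capacity $\Csum$ is the supremum of the sum rates per symbol that are achievable with vanishing average error probability as $N\to\infty$.

We assume $P\ge1$ and $C\ge1$, and define
\begin{equation}
d=\min\bigl\{K,\;n,\;\sqrt{nCT}\bigr\},\qquad \lambda=\log(3nKP).
\end{equation}

\begin{remark}
The relays obtain their CSI at no cost, which only strengthens the converse. Moreover, the converse uses nothing about the inputs beyond $\sum_b\E\|X_b\|^2\le NTKP$ and their independence of the fading and noise. It therefore also applies to fully cooperating users.
\end{remark}

\section{Sum Rate: One-Bit Forwarding}
\label{sec:ach}

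We begin with an elementary instance of forwarding both signals and CSI (cf.\ \cite{KSKS,XYCS}). It serves as the benchmark for the converse.

\begin{theorem}
\label{thm:ach}
$\Csum\ge d/48$.
\end{theorem}

\begin{IEEEproof}
Let $k=\lfloor d\rfloor\ge d/2$. In an active block, users $j=1,\dots,k$ send independent uniform symbols $\sqrt P\,x_j$ with $x_j\in\{\pm1\}$, and $k$ relays report. Each reporting relay $i$ sends the $k$ signs of $\re h_{ij}$ and the $T$ signs of the real parts of its received symbols. For each symbol time, the CP forms
\[
U_j=\sum_{i}\sgn(\re h_{ij})\,\sgn(\re y_i),
\]
where the sum is over the reporting relays.

Given the inputs, $x_j\re h_{ij}$ and $\re y_i$ are jointly Gaussian with correlation $\varrho=\sqrt{P/(kP+1)}\ge(k+1)^{-1/2}$. Hence $x_jU_j$ is a sum of $k$ independent signs of mean $\mu=\frac2\pi\arcsin\varrho$, and $k\mu^2\ge2/\pi^2>1/5$. By the Pinsker and Cauchy--Schwarz inequalities,
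\[
I(x_j;U_j)\ge\frac12\E\bigl[\E[x_j|U_j]^2\bigr]\ge\frac{(\E[x_jU_j])^2}{2\,\E[U_j^2]}\ge\frac{k\mu^2}{2(1+k\mu^2)}\ge\frac1{12}.
\]
The $T$ symbols of user $j$ are independent, so an active block carries at least $T/12$ nats about them. Blocks are independent, and random coding with single-user decoding achieves this rate for all $k$ users.

Make every second block active, and rotate the reporting relays evenly. The fronthaul rate per relay is then
\[
\frac12\cdot\frac kn\cdot\frac{(k+T)\log2}{T}\le\frac{(C+1)\log 2}{2}<C .
\]
The sum rate is $k/24\ge d/48$.
\end{IEEEproof}

\begin{remark}
\label{rmk:informed}
If the CP is given the CSI, the channel signs need not be sent. One may then take $k=\min\{K,n\}$ in every block, for a sum rate of $\min\{K,n\}/12$. No upper bound that reveals the CSI to the CP can be smaller than this.
\end{remark}

\section{How Many Antennas Are the Relays Worth?}
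\label{sec:conv}

We now compare the relays with a genie that owns a colocated array. We first make the comparison for one relay and one block, then extend it to arbitrarily many blocks, and finally add over the relays.

\subsection{The Genie Array}

Fix an integer $m\ge T$. On input $X\in\CC^{T\times K}$, the genie observes
\begin{equation}
G=(\xi_1,\dots,\xi_m),\qquad \xi_l=(u_l,\;Xu_l+z'_l), \label{eq:genie}
\end{equation}
where $u_l\sim\CN(0,I_K)$ and $z'_l\sim\CN(0,\frac12I_T)$ are drawn afresh for each antenna and each block. The genie plays no part in the operation of the network. Throughout, we write
\begin{equation}
\Gamma=m(2+KP),\qquad \Lambda=\log\Gamma .
\end{equation}

\subsection{One Relay, One Block}

In the next lemma $M$ is not required to be a function of $V$. This freedom is what allows the extension to many blocks.

\begin{lemma}
\label{lem:single}
Let $X$ have any distribution with $\mathcal E=\E\|X\|^2<\infty$, and let $V=(h,y)$ be generated from $X$ by \eqref{eq:channel}. Let $M$ be a finite-valued random variable, arbitrarily dependent on $(X,V)$. Let $G$ be generated from $X$ by \eqref{eq:genie}, conditionally independently of $(V,M)$. Then
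\begin{equation}
I(V;M)-I(V;M|X)-I(G;M)\le c\,\frac{T\Lambda^3}{m}\Bigl(I(V;M|X)+T\Lambda+\frac{\mathcal E}{\Gamma}\Bigr). \label{eq:single}
\end{equation}
\end{lemma}

\begin{IEEEproof}[Outline of proof]
Fix a value of $M$ and a value of $y$. Together they specify a weight function on channel vectors $h$. The genie synthesizes a virtual antenna whose channel follows this weight, and estimates how likely that antenna is to output $y$. The estimate is almost unbiased. If the weight carries $\kappa$ nats, the expected logarithm of the estimate falls short by only about $\kappa T/m$. Integrating over $y$ gives a likelihood for $M$ that is computed from $G$ alone and is nearly as good as the one computed from $X$.

The synthesis is analyzed in Appendix~\ref{app:synth}, and the full proof is in Appendix~\ref{app:single}.
\end{IEEEproof}

\subsection{One Relay, Many Blocks}

\begin{theorem}
\label{thm:compare}
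Let $X^N$ have any distribution with finite energy. Let $V^N$ be the observation of one relay, and let $M$ be a finite-valued, possibly randomized, function of $V^N$. Then
\begin{equation}
I(X^N;M|G^N)\le c\,\frac{T\Lambda^3}{m}\Bigl(H(M)+NT\Lambda+\frac1\Gamma\sum_{b=1}^N\E\|X_b\|^2\Bigr). \label{eq:compare}
\end{equation}
\end{theorem}

\begin{IEEEproof}
Since $G^N-X^N-V^N-M$ is a Markov chain,
\begin{equation}
I(X^N;M|G^N)=I(V^N;M)-I(V^N;M|X^N)-I(G^N;M). \label{eq:markov}
\end{equation}
Put $S_b=(V^{b-1},G_{b+1}^N)$. The differences $I(S_b,V_b;M)-I(S_b,G_b;M)$ telescope, so
\begin{equation}
I(V^N;M)-I(G^N;M)=\sum_b\bigl[I(V_b;M|S_b)-I(G_b;M|S_b)\bigr]. \label{eq:tele}
\end{equation}
Furthermore,
\begin{equation}
H(M)\ge I(V^N;M|X^N)=\sum_bI(V_b;M|S_b,X^N)\ge\sum_bI(V_b;M|S_b,X_b). \label{eq:budget}
\end{equation}
The equality holds because $G^N$ is independent of $(V^N,M)$ given $X^N$. The last inequality holds because $I(V_b;X^N|S_b,X_b)=0$.

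Condition on a value of $S_b$. Then $V_b$ and $G_b$ are still generated from $X_b$ by \eqref{eq:channel} and \eqref{eq:genie}, and $G_b$ is independent of $(V_b,M)$ given $X_b$. Thus Lemma~\ref{lem:single} applies. Its right side is affine in $I(V;M|X)$ and $\mathcal E$, so we may average over $S_b$ and sum over $b$. By \eqref{eq:markov}--\eqref{eq:budget}, the resulting left side is at least $I(X^N;M|G^N)$. By \eqref{eq:budget}, the resulting right side is at most that of \eqref{eq:compare}.
\end{IEEEproof}

\begin{remark}
It is essential that \eqref{eq:single} be linear in $I(V;M|X)$. A relay may spread its budget evenly over the blocks, or spend all of it on a few. Linearity makes \eqref{eq:compare} insensitive to this choice.
\end{remark}

\subsection{The Whole Network}

\begin{theorem}
\label{thm:conv}
For every integer $m\ge T$,
\begin{equation}
\Csum\le m\log(1+2KP)+c\,\frac{nT\Lambda^3(C+\Lambda)}{m}. \label{eq:conv}
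\end{equation}
\end{theorem}

\begin{IEEEproof}
By Fano's inequality, it suffices to bound $I(X^N;M_1,\dots,M_n)/(NT)$. Given $X^N$, the variables $G^N,M_1,\dots,M_n$ are independent. Therefore
\[
I(X^N;M_1,\dots,M_n)\le I(X^N;G^N)+\sum_{i=1}^nI(X^N;M_i|G^N).
\]
The genie's channels are independent of $X^N$. Its $NTm$ scalar outputs have noise variance $1/2$ and average signal power at most $KP$. Hence the first term is at most $NTm\log(1+2KP)$. To each remaining term apply Theorem~\ref{thm:compare}, with $H(M_i)\le NTC$ and $\sum_b\E\|X_b\|^2\le NTKP\le N\Gamma$.
\end{IEEEproof}

Balancing the two terms of \eqref{eq:conv} gives the scaling law.

\begin{theorem}
\label{thm:main}
For all positive integers $K,n,T$ and all $P,C\ge1$,
\begin{equation}
\frac1{48}\min\bigl\{K,n,\sqrt{nCT}\bigr\}\;\le\;\Csum\;\le\;c\,\lambda^{5/2}\min\bigl\{K,n,\sqrt{nCT}\bigr\}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
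The lower bound is Theorem~\ref{thm:ach}. Giving the CP all the $V_i^N$ and applying Jensen's inequality yields the usual multi-antenna bounds $\Csum\le n\log(1+KP)$ and $\Csum\le K\log(1+nP)$. These settle the case $d=\min\{K,n\}$.

Otherwise $d=\sqrt{nCT}<n$. Then $T<n$, and hence $d>T$. Take $m=\lceil d\lambda^{3/2}\rceil$. Since $\lambda>1$, we have $T\le m\le2n\lambda^{3/2}$ and $\Lambda\le3\lambda$. The first term of \eqref{eq:conv} is at most $2d\lambda^{5/2}$. As $C+\Lambda\le4C\lambda$, the second is at most $c\,d^2\lambda^4/m\le c\,d\lambda^{5/2}$.
\end{IEEEproof}

Together with Remark~\ref{rmk:informed}, this yields the following.

\begin{corollary}
Let $K=n\to\infty$ with $P$ fixed. For fixed $C$ and $T$, $\Csum=n^{1/2+o(1)}$, whereas an informed CP achieves at least $n/12$. A sum rate linear in $n$ requires $CT=\Omega(n/\log^5n)$, and is achievable when $CT=\Omega(n)$.
\end{corollary}

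\begin{remark}
The law has a simple reading. Running a $k\times k$ multi-antenna system from the CP takes $k^2$ channel coefficients per block, and the fronthaul delivers $nCT$ nats per block. This count concerns only schemes that forward the CSI. Theorem~\ref{thm:main} shows that, up to logarithms, it also limits schemes that use the CSI locally and never forward it.
\end{remark}

\section{Other Considerations: Sequential Relays and Path Loss}
\label{sec:other}

\subsection{Sequential Relays}

Suppose that relay $i$ reads $M_1,\dots,M_{i-1}$ before forming $M_i$, as on a shared bus. Theorem~\ref{thm:conv}, and hence Theorem~\ref{thm:main}, remains valid. Indeed,
\[
I(X^N;M_1,\dots,M_n|G^N)=\sum_iI(X^N;M_i|G^N,M_1,\dots,M_{i-1}).
\]
Conditioning on the earlier messages changes the distribution of $X^N$, but not the channels from $X^N$ to $V_i^N$ and $G^N$. Theorem~\ref{thm:compare} applies to each conditional distribution, and its bound can be averaged. Protocols in which a relay speaks several times, and feedback to the users, are not covered by this argument.

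\subsection{Unequal Path Losses}

Suppose that $h_{i,b}$ is replaced by $D_ih_{i,b}$ in \eqref{eq:channel}, where $D_i$ is a fixed diagonal matrix with entries in $[0,1]$. If the $D_i$ take $Q$ distinct values, introduce one genie array for each value, with input $X_bD_i$. The proof of Theorem~\ref{thm:conv} then gives \eqref{eq:conv} with its first term multiplied by $Q$. The square-root converse therefore persists for any fixed number of path-loss profiles.

\section{Conclusion}
\label{sec:concl}

We have determined, up to a polylogarithmic factor, the sum capacity of a distributed receiver whose relays know only their own channels. With many users, $n$ relays of fronthaul rate $C$ are worth about $\min\{n,\sqrt{nCT}\}$ colocated antennas, however they process their observations. One-bit forwarding already attains this order. The converse rests on a comparison between one relay and a small random array that is valid for every input distribution. The exact logarithmic factor and the value of multi-round interaction remain open.

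\appendices

\section{Synthesis of a Virtual Antenna}
\label{app:synth}

Both appendices use three standard facts; see \cite[Chs.~4 and 5]{BLM} for the first two.
\begin{itemize}
\item[(F1)] For probability measures $\mathsf P,\mathsf Q$ and a function $F$, we have $\E_{\mathsf P}F\le D(\mathsf P\|\mathsf Q)+\log\E_{\mathsf Q}e^F$.
\item[(F2)] If $F$ is a $\sigma$-Lipschitz function of a standard real Gaussian vector, then $\E e^{t(F-\E F)}\le e^{t^2\sigma^2/2}$ for all real $t$. Hence $\Pr[|F-\E F|>x]\le2e^{-x^2/(2\sigma^2)}$.
\item[(F3)] For bounded random variables $Z_\alpha$ and a fixed finite measure $\nu$, we have $\E\log\int e^{Z_\alpha}\dd\nu(\alpha)\ge\log\int e^{\E Z_\alpha}\dd\nu(\alpha)$. This is Jensen's inequality for the convex log-sum-exp functional.
\end{itemize}

Note that $T\le m\le\Gamma/2$ and $\Lambda>1$. Set
\[
\ell=7T\Lambda,\qquad \varepsilon=\Gamma^{-3},\qquad \delta=\Gamma^{-10}.
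\]
Let $W(y|h,X)=\varphi_1(y-Xh)$ be the channel \eqref{eq:channel}. We also use a slightly perturbed channel $W^\circ(y|h,X)$. It is the conditional density of $y$ given $h$ when
\begin{equation}
h=\sqrt{1-\varepsilon}\,h_1+\sqrt\varepsilon\,h_0,\qquad y=\sqrt{1-\varepsilon}\,Xh_1+z, \label{eq:pert}
\end{equation}
with $h_0,h_1,z$ independent standard complex Gaussian vectors.

\begin{lemma}
\label{lem:synth}
There are absolute constants $c_0\ge1$ and $c_2$ with the following property. Let $\ell\le\kappa\le m/(c_0\Lambda^2)$, let $y\in\CC^T$, and let $f:\CC^K\to[e^{-\ell},2e^\kappa]$ be measurable. Define
\[
J(X)=\int f(h)\gamma(h)\bigl[W^\circ(y|h,X)+e^{-\ell}\bigr]\dd h .
\]
Then there is a statistic $\hat J(G)\in[e^{-2\ell},2e^\kappa]$, whose definition does not involve $X$, such that
\begin{align}
\E[\hat J(G)|X]&\le e^{1/\Gamma}J(X)&&\text{for all }X, \label{eq:mean}\\
\E[\log\hat J(G)|X]&\ge\log J(X)-c_2\kappa\ell\Lambda^2/m&&\text{if }\|X\|\le\Gamma. \label{eq:logmean}
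\end{align}
\end{lemma}

\begin{IEEEproof}
Fix $X$; all expectations below are conditional on it.

\emph{1) Step sizes.} Let $s=\lceil c_1\kappa\Lambda^2\rceil$ and $c_0=300c_1$, where $c_1$ is a large constant fixed in Step 3. Divide the antennas into $s$ groups of $L=\lfloor m/s\rfloor\ge150$, discarding any remainder. Put $\eta=150/L\le1$, and note that $\eta\le300s/m$.

Let $\tau=\Gamma^{-6}$. Define $\Delta>0$ and $a_1,\dots,a_s>0$ by
\[
(1+\Delta)^s=1+(1-\varepsilon)/\tau,\qquad a_j^2=\tau\Delta(1+\Delta)^{s-j}.
\]
Since $(1+\Delta)^s\le\Gamma^7$ and $s\ge7\Lambda$, we obtain
\begin{equation}
\sum_{j=1}^sa_j^2=1-\varepsilon,\qquad a_j^2=\Delta\Bigl(\tau+\sum_{i>j}a_i^2\Bigr),\qquad\Delta\le\frac{14\Lambda}{s}. \label{eq:steps}
\end{equation}

\emph{2) Two martingales.} Let $\xi\in\CC^{K+T}$ be distributed as one antenna in \eqref{eq:genie}. It is circularly symmetric Gaussian, with covariance $\Sigma\preceq(\frac32+\|X\|^2)I$. Let $\xi^{(1)},\dots,\xi^{(s)}$ be independent copies of $\xi$, and let $Z_*\sim\CN(0,\varepsilon I_{K+T})$ be independent of them. Put $Z_j=Z_*+\sum_{i>j}a_i\xi^{(i)}$.

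For $v=(h,t)\in\CC^K\times\CC^T$, define
\[
\Phi_A(v)=f(h),\qquad \Phi_B(v)=f(h)\bigl[\varphi_{(1-\varepsilon)/2}(y-t)+e^{-\ell}\bigr].
\]
For $0\le j\le s$, let
\[
A_j(v)=\E\Phi_A(v+Z_j),\qquad B_j(v)=\E\Phi_B(v+Z_j),\qquad\beta_j=B_j/A_j .
\]
The bracket in $\Phi_B$ lies in $[e^{-\ell},1]$, because $\varepsilon\le1/8$ gives $\varphi_{(1-\varepsilon)/2}\le0.73$. Hence $\beta_j\in[e^{-\ell},1]$.

The functions $A_j$ do not depend on $X$. Neither does $\beta_s(h,t)=\varphi_{(1+\varepsilon)/2}(y-t)+e^{-\ell}$. In $B_0(0)$, the noise variances in the $t$ coordinate add up to $\frac{1-\varepsilon}2+\varepsilon+\frac{1-\varepsilon}2=1$. Comparison with \eqref{eq:pert} therefore shows that
\begin{equation}
B_0(0)=J(X). \label{eq:B0}
\end{equation}

\emph{3) Each step is small.} For fixed $v$ and $j\ge1$, put
\[
r=\frac{A_j(v+a_j\xi)}{A_{j-1}(v)},\qquad q=\frac{B_j(v+a_j\xi)}{B_{j-1}(v)},
\]
so that $\E r=\E q=1$. We claim that
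\begin{equation}
\Pr[|r-1|>0.1]\le\delta,\qquad \E(r-1)^2\le1, \label{eq:small}
\end{equation}
and that the same bounds hold for $q$ when $\|X\|\le\Gamma$.

Consider $q$, and let $\Xi$ be the covariance of $Z_j$. If $\|X\|\le\Gamma$, then $\Sigma\preceq\Gamma^3I$, so $\varepsilon I\succeq\tau\Sigma$. By \eqref{eq:steps}, it follows that $a_j^2\Sigma\preceq\Delta\Xi$.

The derivative of $\log B_j$ at a point $v'$ in a direction $e$ is the mean of $2\re(Z_j^\dagger\Xi^{-1}e)$ under the law of $Z_j$ reweighted by $\Phi_B(v'+Z_j)$. Since $\sup\Phi_B/\inf\Phi_B\le2e^{\kappa+2\ell}\le e^{4\kappa}$, this reweighting has relative entropy at most $4\kappa$. Before reweighting, the variable is centered Gaussian with variance $2e^\dagger\Xi^{-1}e$. Applying (F1) to its multiples bounds the derivative in absolute value by $(16\kappa\,e^\dagger\Xi^{-1}e)^{1/2}$.

Write $\xi=\Sigma^{1/2}(g_1+\sqrt{-1}\,g_2)/\sqrt2$, with $(g_1,g_2)$ a standard real Gaussian vector. Then $\log q$ is $\sigma$-Lipschitz in $(g_1,g_2)$, where
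\[
\sigma^2=8\kappa\Delta\le112/(c_1\Lambda).
\]
By (F2), Jensen's inequality and $\E q=1$, we have $-\sigma^2/2\le\E\log q\le0$. Choose the absolute constant $c_1$ so large that $\sigma^2\le0.02$ and $2e^{-0.08^2/(2\sigma^2)}\le\delta$. The event $|q-1|>0.1$ implies $|\log q-\E\log q|>0.08$, so it has probability at most $\delta$. Also $\E q^2\le e^{2\sigma^2}\le2$. This proves the claim for $q$.

The ratio $r$ involves only the $h$ coordinates, on which $\xi$ has covariance $I_K$. The same argument therefore applies to $r$ for every $X$.

\emph{4) The estimator.} Define random functions $F_j$ backwards, starting from $F_s=\beta_s$. Let $\xi_1,\dots,\xi_L$ be the antennas of group $j$. For a given $v$, put $v_l=v+a_j\xi_l$, and let $r_l,q_l$ be the ratios of Step 3 evaluated at $\xi_l$. With indices taken cyclically, define the selection weights
\[
\theta_l=(1+r_l-r_{l+1})/L,\qquad\text{so that}\quad\sum_l\theta_l=1 .
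\]
Let $\mathcal R$ be the event that $|r_l-1|\le0.1$ for all $l$. On $\mathcal R$, we have $0.8\le L\theta_l\le1.2$. Set
\[
F_{j-1}(v)=\begin{cases}\sum_l\theta_lF_j(v_l)&\text{on }\mathcal R,\\ e^{-\ell}&\text{otherwise,}\end{cases}
\qquad\qquad \hat J=A_0(0)F_0(0).
\]
Each $F_j$ takes values in $[e^{-\ell},1]$ and depends only on groups $j+1,\dots,s$. The construction uses only $G$, the functions $A_j$ and $\beta_s$. Thus $\hat J$ is a statistic of $G$ with the stated range. It is jointly measurable in any parameter on which $(f,y)$ depends measurably.

\emph{5) Proof of \eqref{eq:mean}.} By \eqref{eq:small} and Cauchy--Schwarz,
\[
\E[(1-r)\one(|r-1|\le0.1)]=\E[(r-1)\one(|r-1|>0.1)]\le\sqrt\delta .
\]
The weight $\theta_l$ is positive whenever $r_l$ and $r_{l+1}$ are within $0.1$ of $1$. Dropping the other conditions in $\mathcal R$ therefore gives
\[
\E[\theta_l\one(\mathcal R)\,|\,\xi_l]\le\frac{r_l+\sqrt\delta}{L}\,\one(|r_l-1|\le0.1)\le(1+2\sqrt\delta)\frac{r_l}{L}.
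\]
Also $\E[r_l\beta_j(v_l)]=\beta_{j-1}(v)\ge e^{-\ell}$ and $\Pr[\mathcal R^c]\le m\delta$. Hence, if $\E F_j\le\alpha\beta_j$ everywhere for some $\alpha\ge1$, then
\[
\E F_{j-1}\le\alpha(1+2\sqrt\delta+m\delta)\beta_{j-1}\le\alpha(1+3\Gamma^{-5})\beta_{j-1}.
\]
Since $s\le\Gamma/2$, we have $(1+3\Gamma^{-5})^s\le e^{1/\Gamma}$. Together with \eqref{eq:B0}, this proves \eqref{eq:mean}.

\emph{6) A one-step inequality.} From now on let $\|X\|\le\Gamma$. Let $\mathcal G$ be the event that all $r_l$ and all $q_l$ are within $0.1$ of $1$, so that $\Pr[\mathcal G^c]\le2m\delta$. Write $\E'$ for expectation given $\mathcal G$. Under $\E'$ the pairs $(r_l,q_l)$ remain independent and identically distributed. By \eqref{eq:small} and Cauchy--Schwarz,
\[
|\E'r_1-1|\le\delta',\qquad|\E'q_1-1|\le\delta',\qquad\text{where }\delta'=2\sqrt\delta .
\]
Define
\[
\chi_l=\frac{q_l}{r_l}=\frac{\beta_j(v_l)}{\beta_{j-1}(v)},\qquad\psi_l=\chi_l^{1+\eta}-1,\qquad U=\sum_l\theta_l\psi_l,\qquad\omega=\E'(\chi_1-1)^2 .
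\]
On $\mathcal G$ we have $\chi_l\in[\frac9{11},\frac{11}9]$, so $\psi_l$ and $U$ lie in $[-\frac13,\frac12]$. On this range, Taylor's theorem gives
\[
\psi_l\ge(1+\eta)(\chi_l-1)+0.4\,\eta(\chi_l-1)^2,\qquad|\psi_l|\le2.5\,|\chi_l-1| .
\]
Using $r_1(\chi_1-1)=q_1-r_1$ and $r_1\ge0.9$, we find
\[
x:=\E'U=\E'[r_1\psi_1]+(1-\E'r_2)\,\E'\psi_1\ge0.36\,\eta\omega-5\delta' .
\]
Each term $\theta_l\psi_l$ is independent of all the others except its two cyclic neighbors. Hence the conditional variance of $U$ is at most
\[
3L\,\E'(\theta_1\psi_1)^2\le27\omega/L=0.18\,\eta\omega .
\]
Now $x-x^2\ge x/2$ if $0\le x\le\frac12$, and $x-x^2\ge4x/3$ if $-\frac13\le x<0$. In both cases $x-x^2\ge0.18\,\eta\omega-7\delta'$. Since $\log(1+U)\ge U-U^2$ for $U\ge-\frac13$, we conclude that
\begin{equation}
\E'\log\sum_l\theta_l\chi_l^{1+\eta}=\E'\log(1+U)\ge-7\delta' . \label{eq:onestep}
\end{equation}

\emph{7) Proof of \eqref{eq:logmean}.} We show by backward induction that, for all $v$,
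\begin{equation}
\E\log F_j(v)\ge(1+\eta)\log\beta_j(v)-e_j,\qquad e_j=(s-j)(7\delta'+2m\delta\ell). \label{eq:ind}
\end{equation}
This holds for $j=s$ because $\beta_s\le1$. Assume it for $j$, and condition on group $j$. On $\mathcal G$, fact (F3) shows that the conditional mean of $\log F_{j-1}(v)$ is at least
\[
\log\sum_l\theta_l\,\beta_j(v_l)^{1+\eta}-e_j=(1+\eta)\log\beta_{j-1}(v)+\log(1+U)-e_j .
\]
On $\mathcal G^c$, we have $\log F_{j-1}(v)\ge-\ell\ge(1+\eta)\log\beta_{j-1}(v)-\ell-e_j$. Averaging and using \eqref{eq:onestep} proves \eqref{eq:ind} for $j-1$.

Since $s\le m\le\Gamma/2$ and $\ell\le2\Gamma^2$, we have $e_0\le8\Gamma^{-4}\le1/m$. By \eqref{eq:B0} and $\log\beta_0(0)\ge-\ell$,
\[
\E\log\hat J\ge\log J(X)-\eta\ell-1/m .
\]
Finally, $\eta\le600c_1\kappa\Lambda^2/m$, which gives \eqref{eq:logmean}.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:single}}
\label{app:single}

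We bound $I(V;M|X)$ and $I(G;M)$ from below with two test functions. Lemma~\ref{lem:synth} will show that the normalizing constant of the first is offset by the second.

\begin{IEEEproof}
\emph{1) Levels.} Let $a$ range over the values of $M$ with $\pi_a=\Pr[M=a]>0$, and put $w(a|h,y)=\Pr[M=a|V=(h,y)]$. The \emph{level} $\kappa(a,h,y)$ is the smallest member of $\{\ell,2\ell,4\ell,\dots\}$ that is at least $\log(w(a|h,y)/\pi_a)$. Write $\bar\kappa=\E\kappa(M,V)$.

The negative part of an information density has mean at most $1$. Hence $\bar\kappa\le\ell+2I(V;M)+2$. Moreover, $I(V;M)\le I(V;M|X)+I(V;X)$, and
\[
I(V;X)\le T\log(1+\mathcal E/T)\le T\Lambda+\mathcal E/\Gamma .
\]
Therefore
\begin{equation}
\bar\kappa\le c\bigl(I(V;M|X)+T\Lambda+\mathcal E/\Gamma\bigr). \label{eq:kbar}
\end{equation}

Let $\mathcal K$ be the set of levels not exceeding $m/(c_0\Lambda^2)$. It may be empty, and $|\mathcal K|\le m$. Call $(a,X,h,y)$ \emph{regular} if $\|X\|\le\Gamma$, $\|y\|\le\Gamma$ and $\kappa(a,h,y)\in\mathcal K$. Since $\E\|y\|^2=\mathcal E+T$, Markov's inequality gives
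\begin{equation}
\Pr[(M,X,V)\text{ is not regular}]\le\frac{2\mathcal E+T}{\Gamma^2}+\frac{c_0\Lambda^2\bar\kappa}{m}. \label{eq:irr}
\end{equation}

\emph{2) The test function for $X$.} Define
\begin{align*}
\widetilde W(a,X,h,y)&=\one(\text{regular})\,e^{-c_2\kappa(a,h,y)\ell\Lambda^2/m}\,W^\circ(y|h,X)+\Gamma^{-1}\varphi_{\Gamma^2}(y),\\
g(a,X)&=\iint w(a|h,y)\,\gamma(h)\,\widetilde W(a,X,h,y)\dd h\dd y .
\end{align*}
For each $(a,X)$, the function $w\gamma\widetilde W/g$ is a probability density in $(h,y)$. The true density of $V$ given $X$ is $\gamma W$. Nonnegativity of relative entropy thus yields
\begin{equation}
I(V;M|X)\ge\E\log\frac{w\widetilde W}{g\,W}=-H(M|V)-\E\log\frac{W}{\widetilde W}-\E\log g(M,X). \label{eq:testX}
\end{equation}

\emph{3) The test function for $G$.} For $\kappa\in\mathcal K$, let $J_{a,y,\kappa}$ and $\hat J_{a,y,\kappa}$ be given by Lemma~\ref{lem:synth} for the weight
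\[
f_{a,y,\kappa}(h)=\frac{w(a|h,y)}{\pi_a}\,\one\bigl(\kappa(a,h,y)=\kappa\bigr)+e^{-\ell}\in[e^{-\ell},2e^\kappa].
\]
Put $\pi'_a=\iint w(a|h,y)\gamma(h)\varphi_{\Gamma^2}(y)\dd h\dd y$. These numbers are positive and sum to one. Define
\[
\hat g(a,G)=\pi_a\sum_{\kappa\in\mathcal K}\int_{\|y\|\le\Gamma}\hat J_{a,y,\kappa}(G)\dd y+\frac{\pi'_a}{\Gamma}.
\]
Both $g$ and $\hat g$ are bounded and bounded away from zero. We claim that, for all $a$ and $X$,
\begin{equation}
\E[\log\hat g(a,G)|X]\ge\log g(a,X). \label{eq:dom}
\end{equation}
If $\|X\|>\Gamma$, then $g=\pi'_a/\Gamma\le\hat g$. Otherwise, (F3) and \eqref{eq:logmean} bound the left side from below by
\[
\log\Bigl(\pi_a\sum_{\kappa\in\mathcal K}\int_{\|y\|\le\Gamma}e^{-c_2\kappa\ell\Lambda^2/m}J_{a,y,\kappa}(X)\dd y+\frac{\pi'_a}\Gamma\Bigr).
\]
Dropping the terms $e^{-\ell}$ in $f_{a,y,\kappa}$ and in $J_{a,y,\kappa}$ leaves exactly $\log g(a,X)$. This proves \eqref{eq:dom}.

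Next, $\sum_a\pi_a\sum_{\kappa\in\mathcal K}f_{a,y,\kappa}\le1+me^{-\ell}$. The ball $\|y\|\le\Gamma$ has volume at most $(\pi\Gamma^2)^T\le\Gamma^{4T}$, and $e^{-\ell}=\Gamma^{-7T}$. Thus \eqref{eq:mean} gives
\[
\E\sum_a\hat g(a,G)\le e^{1/\Gamma}(1+me^{-\ell})(1+\Gamma^{4T}e^{-\ell})+\frac1\Gamma\le e^{4/\Gamma}.
\]
Apply (F1) to the joint law of $(M,G)$ and the product of its marginals, with $F=\log(\hat g(a,G)/\pi_a)$. Since $G$ and $M$ are independent given $X$, \eqref{eq:dom} yields
\begin{equation}
I(G;M)\ge H(M)+\E\log\hat g(M,G)-\frac4\Gamma\ge H(M)+\E\log g(M,X)-\frac4\Gamma . \label{eq:testG}
\end{equation}
Adding \eqref{eq:testX} and \eqref{eq:testG}, we obtain
\begin{equation}
I(V;M)-I(V;M|X)-I(G;M)\le\E\log\frac W{\widetilde W}+\frac4\Gamma . \label{eq:sum}
\end{equation}

\emph{4) The remaining loss.} On the regular event, keep only the first term of $\widetilde W$. Elsewhere keep only the second, and use $W\le1$ and
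\[
\log\frac{\Gamma}{\varphi_{\Gamma^2}(y)}\le5T\Lambda+\frac{\|y\|^2}{\Gamma^2}.
\]
This gives
\begin{equation}
\E\log\frac W{\widetilde W}\le\frac{c_2\bar\kappa\ell\Lambda^2}{m}+\E\Bigl(\log\frac W{W^\circ}\Bigr)^++5T\Lambda\Pr[\text{not regular}]+\frac{\mathcal E+T}{\Gamma^2}. \label{eq:loss}
\end{equation}

By \eqref{eq:pert}, $W^\circ(\cdot|h,X)$ is the density of $\CN\bigl((1-\varepsilon)Xh,\;I+\varepsilon(1-\varepsilon)XX^\dagger\bigr)$. The formula for the divergence between Gaussian laws shows that
\[
D:=\E\log\frac W{W^\circ}\le\varepsilon(1-\varepsilon)\mathcal E+\varepsilon^2\mathcal E=\frac{\mathcal E}{\Gamma^3}.
\]
Since $\log t\le t-1$, the mean of the negative part of $\log(W/W^\circ)$ is at most the total variation distance between the two joint laws of $(X,V)$. By Pinsker's inequality, this distance is at most $\sqrt{D/2}$. Hence
\[
\E\Bigl(\log\frac W{W^\circ}\Bigr)^+\le D+\sqrt{D/2}\le\frac1\Gamma+\frac{\mathcal E}{\Gamma^2}.
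\]
Insert this bound and \eqref{eq:irr} into \eqref{eq:loss}. As $\ell=7T\Lambda$ and $T\le m\le\Gamma$, the right side of \eqref{eq:sum} is at most
\[
c\,\frac{T\Lambda^3}{m}\Bigl(\bar\kappa+1+\frac{\mathcal E}\Gamma\Bigr).
\]
Together with \eqref{eq:kbar}, this proves \eqref{eq:single}.
\end{IEEEproof}

\end{document}
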